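\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\cinf}{\mathcal{C}^\infty}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title[Bott-Chern harmonic forms and integrability]{Bott-Chern harmonic forms and integrability of almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
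On a compact almost Hermitian $4$-manifold, the dimension $h^{1,1}_{BC}$ of the space of Bott-Chern harmonic $(1,1)$-forms is $b^-+1$, by results of Piovani and Tomassini and of Holt. We determine the generic value of $h^{p,q}_{BC}$ for every non integrable compact almost complex manifold, in every dimension and in every bidegree where the metric can play a role. In dimension at least $6$ this value is zero. In dimension $4$ we prove that $h^{1,2}_{BC}$ and the Hodge number $h^{0,1}_{\delbar}$ are unbounded on each conformal class of each non integrable structure. Hence a compact almost complex $4$-manifold is a complex surface if and only if its Bott-Chern numbers, or its Hodge numbers, do not depend on the metric. Finally, we construct an almost complex $6$-torus on which $h^{1,1}_{BC}$ takes the value zero as well as arbitrarily large values.
\end{abstract}

\maketitle

\section{Introduction}
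On a compact complex manifold with a Hermitian metric, Bott-Chern cohomology is represented by the kernel of the operator
\[
\tilde\Delta_{BC}=\del\delbar\delbar^*\del^*+\delbar^*\del^*\del\delbar+\del^*\delbar\delbar^*\del+\delbar^*\del\del^*\delbar+\del^*\del+\delbar^*\delbar,
\]
see Kodaira and Spencer, \cite{KS}, and Schweitzer, \cite{S}. Thus the dimension $h^{p,q}_{BC}$ of its kernel $\H^{p,q}_{BC}$ on $(p,q)$-forms does not depend on the metric.

Piovani and Tomassini, \cite{PT}, showed that $\tilde\Delta_{BC}$ remains elliptic on any almost Hermitian $2n$-manifold $(M,J,\omega)$. Their main theorem says that $h^{1,1}_{BC}\in\{b^-,b^-+1\}$ if $M$ is compact and $n=2$. Holt, \cite[Theorem 4.2]{Ho}, proved that the second value always occurs. He also found that $h^{1,2}_{BC}$ can vary with the metric on the Kodaira-Thurston manifold. On the same manifold Holt and Zhang, \cite{HZ,HZ2}, had shown that the dimension $h^{0,1}_{\delbar}$ of the space $\H^{0,1}_{\delbar}$ of Dolbeault harmonic $(0,1)$-forms can vary, answering the question of Kodaira and Spencer in \cite[Problem 20]{Hi}. In higher dimension, primitive decompositions of $\H^{k,k}_{BC}$ for almost K\"ahler metrics are studied in \cite{PTa,HP}. Zhang's survey \cite[Section 2]{Z} asks whether $h^{0,1}_{\delbar}$ varies on other $4$-manifolds, whether it is bounded for fixed $J$, and what happens for $n\ge3$.

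In this paper we treat arbitrary non integrable structures. Call a bidegree $(p,q)$ \emph{inner} if $1\le p,q\le n$ and $(p,q)\ne(n,n)$. In the other bidegrees $h^{p,q}_{BC}$ is independent of the metric for elementary reasons. Our first result extends the computation of $h^{1,1}_{BC}$ to all dimensions and all inner bidegrees, for generic metrics.

\begin{theorem*}[Theorems \ref{thm-high} and \ref{thm-four}]
Let $(M,J)$ be a compact almost complex $2n$-manifold, with $J$ non integrable. For an open and dense set of almost Hermitian metrics the following holds.
\begin{enumerate}
\item If $n\ge3$, then $h^{p,q}_{BC}=0$ for every inner bidegree.
\item If $n=2$, then
\[
h^{1,1}_{BC}=b^-+1,\qquad h^{2,1}_{BC}=0,\qquad h^{1,2}_{BC}=\max\Big\{0,\ h^{2,0}_{BC}+\frac{1+b^1-b^+}2\Big\}.
\]
\end{enumerate}
These are the minimal values over all almost Hermitian metrics.
\end{theorem*}

The first equality in (2) is the result of \cite{PT,Ho}. It follows that the case $n=2$, $p=q=1$ is the only inner one in which $h^{p,q}_{BC}$ is always an almost complex invariant (Corollary \ref{cor-class}). Moreover, an almost K\"ahler manifold of dimension at least $6$ is K\"ahler exactly when $h^{1,1}_{BC}$ is constant on its conformal class (Corollary \ref{cor-high}).

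In dimension $4$ we answer the question of Kodaira and Spencer, and its Bott-Chern analogue, for each single almost complex structure.

\begin{theorem*}[Theorem \ref{thm-unb}]
Let $(M,J,\omega)$ be a compact almost Hermitian $4$-manifold. If $J$ is non integrable, then $h^{1,2}_{BC}=h^{0,1}_{\delbar}$ is unbounded on the conformal class of $\omega$. In particular, this number is independent of the metric if and only if $J$ is integrable.
\end{theorem*}

By the first theorem, the lower bound for $h^{1,1}_{BC}$ of \cite{PT} has no analogue for $n\ge3$. Neither has the upper bound, even if one allows it to depend on $J$.

\begin{theorem*}[Theorem \ref{thm-torus}]
For every $n\ge3$ there is an almost complex structure on the torus $T^{2n}$ for which $h^{1,1}_{BC}$ takes the value $0$ and arbitrarily large values.
\end{theorem*}

We do not decide whether, for $n\ge3$, some non integrable $J$ has all its Bott-Chern numbers independent of the metric. By the first theorem, the inner ones would have to vanish for every metric.

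Some of the methods have precedents in spin geometry. Maier, \cite{Ma}, used first variations to prove that Dirac operators generically have minimal kernel. Hitchin, \cite{Hit}, and B\"ar, \cite{B}, produced harmonic spinors from the index of families and from local changes of the metric. We apply Porteous' formula as in the existence theorem of Brill-Noether theory, \cite[Chapter VII]{ACGH}. The idea of obtaining many harmonic forms from lattice points on a circle comes from \cite{HZ}.

Section \ref{sec-prel} collects the analytic facts we need. Sections \ref{sec-high} and \ref{sec-four} deal with generic metrics, for $n\ge3$ and $n=2$ respectively. In section \ref{sec-unb} we prove the integrability criterion for $4$-manifolds, and section \ref{sec-torus} contains the examples on tori.

\section{Preliminaries}\label{sec-prel}
Throughout, $(M,J)$ is a compact connected almost complex $2n$-manifold without boundary, and $n\ge2$. We identify an almost Hermitian metric with its fundamental form $\omega$, and use the $\cinf$ topology on metrics. We write $A^{p,q}$ for the smooth sections of $\Lambda^{p,q}$ and $b^k$ for the Betti numbers. In the splitting $d=\mu+\del+\delbar+\bar\mu$, the operator $\mu$ is a pointwise antiderivation of bidegree $(2,-1)$, and it vanishes identically if and only if $J$ is integrable. We have
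\begin{equation}\label{eq-d2}
\del^2=-\mu\delbar-\delbar\mu,\qquad \delbar^2=-\bar\mu\del-\del\bar\mu,\qquad \del\delbar+\delbar\del=-\mu\bar\mu-\bar\mu\mu.
\end{equation}
Let $*:A^{p,q}\to A^{n-q,n-p}$ be the $\C$-linear Hodge operator, so that $\del^*=-*\delbar*$ and $\delbar^*=-*\del*$. By \cite[Section 3]{PT},
\[
\H^{p,q}_{BC}=\{\alpha\in A^{p,q}\,:\,\del\alpha=\delbar\alpha=0,\ \del\delbar*\alpha=0\}.
\]
If $pq=0$ the last condition is empty, and $h^{n,n}_{BC}=1$ by the maximum principle. So only inner bidegrees can depend on the metric.

Let $\zeta\in\Lambda^{1,0}_x$ be a unit covector. Each form $\gamma$ at $x$ can be written uniquely as
\begin{equation}\label{eq-split}
\gamma=\gamma_0+\zeta\wedge\gamma_1+\bar\zeta\wedge\gamma_2+\zeta\wedge\bar\zeta\wedge\gamma_3,
\end{equation}
with the $\gamma_j$ in the exterior algebra $\Lambda'$ of $\{\zeta,\bar\zeta\}^\perp$. At $\xi=\zeta+\bar\zeta$, the symbols of the fourth order terms of $\tilde\Delta_{BC}$ are the projections onto the four summands. The term $\del\delbar\delbar^*\del^*$ gives the last one. Hence the principal symbol of $\tilde\Delta_{BC}$ is $\frac14|\xi|^4\id$.

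By elliptic theory, see \cite{KS}, $h^{p,q}_{BC}$ is upper semicontinuous in $\omega$. It is therefore locally constant on an open and dense set of metrics, and the same holds inside each conformal class. If it is constant along a smooth path of metrics, the harmonic spaces form a smooth vector bundle over the path.

\begin{lemma}\label{lem-ucp}
A Bott-Chern harmonic form which vanishes on a nonempty open set is zero.
\end{lemma}
\begin{proof}
In a local frame, the vector $u$ of its components satisfies $|\Delta^2u|\le C\sum_{|a|\le3}|D^au|$, where $\Delta$ is the scalar Laplacian. The characteristic roots of $\Delta^2$ are non real and of constant multiplicity two. So Calder\'on's uniqueness theorem applies, see \cite{Mi} and \cite[Sections 6 and 7]{N}. It is deduced from the estimate
\[
\sum_{|a|\le3}\int e^{k(t-T)^2}|D^av|^2\le C(k^{-1}+T^2)\int e^{k(t-T)^2}|\Delta^2v|^2.
\]
Here $t$ is a local coordinate, $v$ has small support contained in $\{0\le t\le T\}$, and $T$, $k^{-1}$ are small. The estimate can be summed over the components, so it gives unique continuation for $u$ as well.
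\end{proof}

\section{Generic metrics in dimension at least 6}\label{sec-high}
The goal of this section is to show that a harmonic form which survives all small changes of the metric must vanish wherever $\mu\ne0$.

For a real $(1,1)$-form $\tau$, let $*_t$ be the Hodge operator of $\omega+t\tau$, and define $S_\tau$ by $\frac{d}{dt}|_{t=0}*_t=*S_\tau$. Extend this definition $\C$-linearly in $\tau$. Write $\omega=i\sum\phi^j\wedge\bar\phi^j$ at a point. Let $e_j,\bar e_j$ be the wedge products with $\phi^j,\bar\phi^j$, and let $\iota_j,\bar\iota_j$ be their adjoints. For $\tau=i\phi^j\wedge\bar\phi^k$, the operator $S_\tau$ is
\[
S_{jk}=\delta_{jk}-e_j\iota_k-\bar e_k\bar\iota_j .
\]
For $j=k$ this is seen by rescaling $\phi^j$, and the general case follows by polarization. In particular $S_\omega=n-p-q$ on $\Lambda^{p,q}$.

Given $\zeta$ as in \eqref{eq-split}, denote by $*'$ the Hodge operator of $\Lambda'$ and by $\nu$ the component of the $(2,0)$-form $\mu\bar\zeta$ in $\Lambda'$.

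\begin{lemma}\label{lem-var}
Assume that $h^{p,q}_{BC}$ is constant near $\omega$, and let $\alpha\in\H^{p,q}_{BC}$. Then, for all $x\in M$, all $\tau\in\Lambda^{1,1}_x$ and all unit $\zeta\in\Lambda^{1,0}_x$, the form $\gamma=S_\tau\alpha(x)$ satisfies
\begin{equation}\label{eq-cond}
\nu\wedge\gamma_3=\bar\nu\wedge\gamma_3=0,\qquad \nu\wedge*'\gamma_1=\bar\nu\wedge*'\gamma_2=0.
\end{equation}
If $h^{p,q}_{BC}$ is only constant near $\omega$ in its conformal class, the same holds for $\tau=\omega$.
\end{lemma}
\begin{proof}
Take a real $\tau\in A^{1,1}$ and extend $\alpha$ to a smooth family of harmonic forms for $\omega+t\tau$. Its derivative $\dot\alpha$ at $t=0$ satisfies
\[
\del\dot\alpha=\delbar\dot\alpha=0,\qquad \del\delbar*(\dot\alpha+S_\tau\alpha)=0.
\]
Thus $\tilde\Delta_{BC}\dot\alpha=-\del\delbar\delbar^*\del^*S_\tau\alpha$. Let $G$ be the Green operator of $\tilde\Delta_{BC}$, and set
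\[
Q\tau=-G\del\delbar\delbar^*\del^*S_\tau\alpha,\qquad Q'\tau=*(Q\tau+S_\tau\alpha).
\]
The form $\dot\alpha-Q\tau$ is harmonic. By linearity we obtain, on all of $A^{1,1}$,
\begin{equation}\label{eq-Q}
\del Q=\delbar Q=0,\qquad \del\delbar Q'=0.
\end{equation}
Now $Q$ and $Q'$ are classical pseudodifferential operators of order $0$. Their principal symbols at $\zeta+\bar\zeta$ send $\tau$ respectively to
\[
-\zeta\wedge\bar\zeta\wedge\gamma_3\qquad\text{and}\qquad \beta=*(\gamma_0+\zeta\wedge\gamma_1+\bar\zeta\wedge\gamma_2).
\]
By \eqref{eq-d2}, $\del^2$ and $\delbar^2$ have order one. Since $\mu$ and $\bar\mu$ are antiderivations, their symbols are, up to a constant, the wedge products with $\mu\bar\zeta$ and $\bar\mu\zeta$. So $\del^2Q=\delbar^2Q=0$ gives the first half of \eqref{eq-cond}.

Next, $\del^2\delbar Q'=\delbar\del\delbar Q'=0$, and $\delbar\del\delbar+\delbar^2\del$ has order one by \eqref{eq-d2}. Taking symbols of order two, we find
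\[
\mu\bar\zeta\wedge\bar\zeta\wedge\beta=\bar\mu\zeta\wedge\zeta\wedge\beta=0.
\]
The three terms of $\beta$ are nonzero multiples of $\zeta\wedge\bar\zeta\wedge*'\gamma_0$, $\zeta\wedge*'\gamma_1$ and $\bar\zeta\wedge*'\gamma_2$. This gives the second half. In the conformal case, apply the same argument to $\tau=u\omega$, regarding $Q$ and $Q'$ as operators on the function $u$.
\end{proof}

Suppose that $n\ge3$ and $\mu_x\ne0$. Then \emph{$\nu\ne0$ for a dense set of unit covectors $\zeta$ at $x$}. Otherwise $\zeta\wedge\mu\bar\zeta$ would vanish identically. By polarization $\eta\wedge\mu\bar\zeta=0$ for all $\eta,\zeta\in\Lambda^{1,0}_x$, which forces $\mu_x=0$ since $n\ge3$.

\begin{lemma}\label{lem-alg}
Let $n\ge3$, let $(p,q)$ be inner, and let $\mu_x\ne0$. If $\alpha\in\Lambda^{p,q}_x$ and $\gamma=S_\tau\alpha$ satisfies \eqref{eq-cond} for all $\tau$ and $\zeta$, then $\alpha=0$.
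\end{lemma}
\begin{proof}
We argue in two steps.

(I) We show that $\alpha_1=\alpha_2=0$ whenever $\nu\ne0$. Choose the coframe so that $\phi^1=\zeta$ and the forms $\iota_k\nu$ span the same space as $\phi^2,\dots,\phi^m$. For $\gamma=S_{1k}\alpha$ with $k\ge2$ we have $\gamma_3=\iota_k\alpha_2$. Hence
\[
\nu\wedge\iota_k\alpha_2=\bar\nu\wedge\iota_k\alpha_2=0.
\]
Since $\sum_ke_k\iota_k\alpha_2=p\alpha_2$ and $p\ge1$, we get $\nu\wedge\alpha_2=\bar\nu\wedge\alpha_2=0$. Applying $\iota_k$ to the first equation gives $\iota_k\nu\wedge\alpha_2=0$. Therefore
\[
\alpha_2=\phi^2\wedge\dots\wedge\phi^m\wedge\kappa,
\]
where $\kappa$ does not contain $\phi^2,\dots,\phi^m$.

Now take $\gamma=S_{jj}\alpha$ with $2\le j\le m$. Then $\gamma_2=-\phi^2\wedge\dots\wedge\phi^m\wedge\bar e_j\bar\iota_j\kappa$. The last equation of \eqref{eq-cond} says that $\gamma_2$ is killed by the adjoint of $\nu\wedge\cdot$. This adjoint does not kill $\phi^2\wedge\dots\wedge\phi^m$, so $\bar e_j\bar\iota_j\kappa=0$. Thus $\alpha_2$ contains none of $\bar\phi^2,\dots,\bar\phi^m$, while $\bar\nu\ne0$ involves only these. From $\bar\nu\wedge\alpha_2=0$ we conclude that $\alpha_2=0$. The hypothesis also holds for $\bar\alpha$, and $q\ge1$, so $\alpha_1=0$ too.

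(II) By density, $\alpha_1=\alpha_2=0$ for every $\zeta$. So $\alpha$ is fixed by each unitary map which rotates one complex line and fixes its orthogonal complement. These maps generate $U(n)$. Hence $\alpha=0$, unless $1\le p=q\le n-1$ and $\alpha=c\,\omega^p$. Write $\omega=i\zeta\wedge\bar\zeta+\omega'$, with $\nu\ne0$.

If $p\le n-2$, take $\gamma=S_{11}\alpha$, for which $\gamma_3=-ipc\,(\omega')^{p-1}$. The Lefschetz theorem for $\Lambda'$ gives $\nu\wedge(\omega')^{p-1}\ne0$, so $c=0$.

If $p=n-1$, take $\gamma=S_{12}\alpha$, for which $\gamma_1=-2ipc\,\bar\phi^2\wedge(\omega')^{n-2}$. Then $*'\gamma_1$ is a nonzero multiple of $c\,\bar\phi^2$. Since $\nu\wedge\bar\phi^2\ne0$, again $c=0$.
\end{proof}

\begin{theorem}\label{thm-high}
Let $n\ge3$ and let $J$ be non integrable. For an open and dense set of metrics, $h^{p,q}_{BC}=0$ in all inner bidegrees. Moreover, $h^{1,1}_{BC}=0$ on an open and dense subset of every conformal class.
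\end{theorem}
\begin{proof}
Take a metric near which all the $h^{p,q}_{BC}$ are constant. By Lemmas \ref{lem-var} and \ref{lem-alg}, a harmonic form of inner bidegree vanishes on $\{\mu\ne0\}$. By Lemma \ref{lem-ucp} it is zero.

Now let $h^{1,1}_{BC}$ be constant near $\omega$ in its conformal class, and let $\alpha\in\H^{1,1}_{BC}$. Lemma \ref{lem-var} gives $(n-2)\langle\alpha,\zeta\wedge\bar\zeta\rangle\nu=0$. At a point where $\mu\ne0$ we get $\langle\alpha,\zeta\wedge\bar\zeta\rangle=0$ for all $\zeta$, so $\alpha$ vanishes there. We conclude as before.
\end{proof}

\begin{corollary}\label{cor-high}
Let $n\ge3$.
\begin{enumerate}
\item Let $\omega$ be a metric with $\del\omega=0$, for instance an almost K\"ahler one. Then $J$ is integrable if and only if $h^{1,1}_{BC}$ is constant on the conformal class of $\omega$.
\item Assume that $b^k\ne0$ for some $k\notin\{0,n,2n\}$. Then $J$ is integrable if and only if every metric has a nonzero Bott-Chern harmonic form of inner bidegree.
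\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $\omega\in\H^{1,1}_{BC}$, so Theorem \ref{thm-high} applies.

In (2), one implication is Theorem \ref{thm-high}. For the other, suppose that $J$ is integrable and all inner numbers vanish. By duality, the Aeppli numbers $h^{p,q}_A=h^{n-q,n-p}_{BC}$ vanish for $p,q<n$ and $(p,q)\ne(0,0)$. A closed $(p,0)$-form with $0<p<n$ is then $\del\gamma$, where $\del\delbar\gamma=0$. In turn $\gamma$ is $\del$-exact or constant, so the form is zero. Hence $h^{p,q}_{BC}=h^{p,q}_A=0$ for $p+q=k$. This contradicts the inequality $\sum_{p+q=k}(h^{p,q}_{BC}+h^{p,q}_A)\ge2b^k$ of Angella and Tomassini, \cite{AT}.
\end{proof}

\section{Generic metrics on 4-manifolds}\label{sec-four}
In this section and the next one $n=2$. We first reduce the equations in bidegrees $(1,2)$ and $(2,1)$ to first order.

\begin{proposition}\label{prop-first}
A form $\beta\in A^{0,1}$ satisfies $\del\delbar\beta=0$ if and only if $\delbar\beta=0$. Hence $*\H^{1,2}_{BC}=\H^{0,1}_{\delbar}$. A form $\beta\in A^{1,0}$ satisfies $\del\delbar\beta=0$ if and only if $\del\beta=\bar\mu\beta=0$.
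\end{proposition}
\begin{proof}
In both cases Stokes' theorem gives $\int\del\delbar\beta\wedge\bar\beta=-\int\delbar\beta\wedge\del\bar\beta$. If $\beta\in A^{0,1}$, the right hand side is $-\|\delbar\beta\|^2$. If $\beta\in A^{1,0}$, it is $\|\del\beta\|^2+\|\bar\mu\beta\|^2$, because $\int d\beta\wedge d\bar\beta=0$. The converse implications follow from \eqref{eq-d2}.
\end{proof}

Fix $\omega$ and take adjoints with respect to it. For a positive function $w$, define
\[
D_w:A^{0,0}\oplus A^{0,2}\to A^{0,1},\qquad D_w(f,\sigma)=\delbar f+w^{-1}\delbar^*\sigma .
\]
This operator is elliptic, and its index is the Todd genus $\mathrm{Td}=\frac12(1-b^1+b^+)$. A form $\beta\in A^{0,1}$ is Dolbeault harmonic for $w\omega$ if and only if $\delbar\beta=0$ and $\delbar^*(w\beta)=0$, that is, $D_w^*(w\beta)=0$. Therefore
\begin{equation}\label{eq-index}
h^{1,2}_{BC}(w\omega)=h^{0,1}_{\delbar}(w\omega)=\dim\ker D_w-\mathrm{Td}.
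\end{equation}

\begin{theorem}\label{thm-four}
Let $n=2$ and let $J$ be non integrable. Set $h_0=\max\{0,1+h^{2,0}_{BC}-\mathrm{Td}\}$. Every metric has $h^{1,2}_{BC}\ge h_0$. For an open and dense set of metrics, $h^{1,2}_{BC}=h_0$ and $h^{2,1}_{BC}=0$.
\end{theorem}
\begin{proof}
The elements of $\ker D_1$ with $\delbar f=0$ are those with $f$ constant and $\bar\sigma\in\H^{2,0}_{BC}$. So \eqref{eq-index} gives the inequality. From now on, assume that both numbers are constant near $\omega$.

If $h^{1,2}_{BC}>h_0$, there are $0\ne\beta\in\H^{0,1}_{\delbar}$ and $(f,\sigma)\in\ker D_1$ with $\delbar f\not\equiv0$. Extend $\beta$ to a smooth family $\beta_t$ of Dolbeault harmonic forms for $\omega+t\tau$. Differentiating $\int(\omega+t\tau)\wedge\beta_t\wedge\del\bar f=0$, we get
\[
\int\tau\wedge\beta\wedge\del\bar f=-\int\omega\wedge\dot\beta\wedge\del\bar f .
\]
The right hand side is a multiple of the $L^2$ product $(\dot\beta,\delbar f)=-(\delbar\dot\beta,\sigma)=0$. As $\tau$ is arbitrary, $\beta\wedge\del\bar f=0$. Thus $\beta$ vanishes on $\{\delbar f\ne0\}$, contradicting Lemma \ref{lem-ucp}.

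Let $\alpha\in\H^{2,1}_{BC}$. By \eqref{eq-Q} and Proposition \ref{prop-first}, $\bar\mu Q'=0$. The symbol of this identity, evaluated at $\tau=\omega$, gives $(*'\alpha_1)\,\bar\mu\zeta=0$. The number $*'\alpha_1$ is a nonzero multiple of $\langle*\alpha,\zeta\rangle$. At a point where $\mu\ne0$, it vanishes for a dense set of $\zeta$, so $\alpha$ vanishes there. By Lemma \ref{lem-ucp}, $\alpha=0$.
\end{proof}

\begin{remark}
The dependence of $h^{2,1}_{BC}$ on the metric is stated in \cite{Ho}. However, the non invariant $(2,1)$-forms listed in Section 4.1 of its arXiv version do not satisfy the condition $\bar\mu*\alpha=0$ of Proposition \ref{prop-first}. The statement itself is correct, by Corollary \ref{cor-class} below.
\end{remark}

\section{Conformal changes and integrability on 4-manifolds}\label{sec-unb}
By \eqref{eq-index}, we have to make $\ker D_w$ large. We first construct a sphere of conformal factors in one small ball, along which $D_w$ has a nontrivial index bundle. Then we use many balls at once. Below, $H^s$ denotes Sobolev spaces and $\tr$ the restriction to the boundary.

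\begin{proposition}\label{prop-bubble}
Let $\mu_x\ne0$. There are arbitrarily small closed balls $B$ around $x$, each with a bounded projection $\Pi$ of $\mc T=H^{1/2}(\del B,\Lambda^{0,0}\oplus\Lambda^{0,2})$ and with positive functions $w_s\in\cinf(M)$, $s\in S^2=\C\cup\{\infty\}$, such that the following holds.
\begin{enumerate}
\item[(a)] The function $w_s$ depends continuously on $s\in\C$, and $w_\infty=1$. All $w_s$ equal $1$ outside a fixed compact subset of the interior of $B$.
\item[(b)] Let $H^1_\Pi=\{U\in H^1(B):\Pi\tr U=0\}$. Then $D_{w_s}:H^1_\Pi\to L^2(B)$ is invertible for $1\le|s|\le\infty$. For $|s|\le1$ it equals $\id\oplus\,\mathfrak d(s)$, up to continuous families of isomorphisms, where $\mathfrak d$ is a continuous complex function with winding number $1$ on $|s|=1$.
\item[(c)] For $|s|\ge1$ and $h\in\Pi\mc T$, let $\Phi_sh$ be the trace of the solution of $D_{w_s}U=0$ on $B$ with $\Pi\tr U=h$. Then $\|\Phi_s-\Phi_\infty\|\to0$ as $s\to\infty$.
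\end{enumerate}
\end{proposition}

The idea is as follows. One coordinate $z_2$ fails to be holomorphic by an error of second order. On a long annulus with $w\sim|z|^{-20}$ there is a solution which grows outwards like $|z|^\lambda$, with $\lambda>2$. A small perturbation of $w$ feeds the error into this solution, which amplifies it. A second perturbation feeds it back into $z_2$, with a prescribed complex factor.

\begin{proof}
The proof has five steps.

(I) \emph{The operator on a cylinder.} Choose complex valued coordinates $z_1,z_2$ centred at $x$ such that, at $x$, the $dz_j$ form a unitary basis of $\Lambda^{1,0}_x$ and $\bar\mu\,dz_1=0$. Adding quadratic terms to the $z_j$, we can arrange that
\begin{equation}\label{eq-normal}
\delbar z_j=c_j(\bar z_1d\bar z_2-\bar z_2d\bar z_1)+O(|z|^2).
\end{equation}
Since $\delbar^2z_j=-\bar\mu\del z_j$, we have $c_1=0$ and $c:=c_2\ne0$. Use the frames $\delbar\bar z_1,\delbar\bar z_2$ of $\Lambda^{0,1}$ and $-\delbar\bar z_1\wedge\delbar\bar z_2$ of $\Lambda^{0,2}$. At $x$, the principal parts of $\delbar f$ and $\delbar^*\sigma$ are $(\del_{\bar z_1}f,\del_{\bar z_2}f)$ and $(-\del_{z_2}\sigma,\del_{z_1}\sigma)$.

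We will choose small constants $R,\theta_0$, then a large constant $\Gamma$, and finally a large parameter $L$. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of these, unless otherwise stated. Set
\[
B=\{|z|\le R\},\qquad \lambda=9-2\sqrt{10}=2.675\ldots,\qquad r=\Gamma e^{-(\lambda-7/3)L}.
\]
Write $z=re^tu$, with $u\in S^3$ and $t\le t_R=\log(R/r)$.

Let $a(t)\in[0,10]$ be smooth, equal to $10$ on $[-2L,0]$ and to $0$ outside $[-2L-t_0,t_0]$. Its two transitions have a fixed shape, with $|a'|\le10^{-3}$. Fix a nonzero $\eta\ge0$ in $\cinf_c(-1,0)$. For $\theta\in\C$ with $|\theta|\le\theta_0$, put
\begin{gather*}
\chi_1=e^{-L/3}\eta(t+L)\real(u_1^9),\qquad \chi_2=\eta(t)\real(\theta\,\bar u_1^8u_2^2),\qquad\chi=\chi_1+\chi_2,\\
\hat w=\exp\Big(2\int_t^\infty a\Big),\qquad w=\frac{\hat w}{1+\chi}.
\end{gather*}
The function $w$ is smooth and positive, is constant near $x$, and equals $1$ for $t\ge t_0$.

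Consider the vector fields $T=\sum(z_j\del_{z_j}-\bar z_j\del_{\bar z_j})$ and $Y=\bar z_2\del_{z_1}-\bar z_1\del_{z_2}$ on $S^3$. Using $2\sum z_j\del_{z_j}=\del_t+T$, we compute
\[
\mc D(f,g):=2\begin{pmatrix}\bar z_1&\bar z_2\\-z_2&z_1\end{pmatrix}D_w(f,\hat wg)=(\mc D_0+\chi\mc B+\mc E)(f,g),
\]
where
\[
\mc D_0=\del_t-\mc A_{a(t)},\qquad \mc A_a=\begin{pmatrix}T&-2Y\\2\bar Y&2a-T\end{pmatrix},\qquad \mc B(f,g)=\mc D_0(0,g).
\]
The error $\mc E$ is a first order operator on the cylinder whose coefficients are $O(re^t)$.

The operator $\mc A_a$ is elliptic and self adjoint on $S^3$. Let $H_{k,l}$ be the space of spherical harmonics of bidegree $(k,l)$. On it $T=k-l$ and $-Y\bar Y=l(k+1)$. If $l\ge1$, then $\bar Y$ maps it onto $H_{k+1,l-1}$. So $\mc A_a$ has the eigenvalue $k$ on $H_{k,0}\oplus0$, and the eigenvalue $2a+l$ on $0\oplus H_{0,l}$. On the remaining blocks $H_{k,l}\oplus H_{k+1,l-1}$, $l\ge1$, its eigenvalues are $a-1\pm\sqrt{m}$, where
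\[
m=(k-l+1-a)^2+4l(k+1)=(k+l+1-a)^2+4al .
\]
The larger one is at least $a+1$. The smaller one is at most $\min\{a-3,a-1-2\sqrt a\}$, and hence at most $\lambda$.

Let $\Pi$ be the spectral projection of $\mc A_0$ onto $[0,\infty)$. Put
\[
\delta=\min\{a-1,\tfrac{14}5\},\qquad E=(H_{0,0}+H_{1,0}+H_{2,0})\oplus0.
\]
On $E^\perp$, all eigenvalues of $\mc A_a-\delta$ have modulus at least $\frac1{10}$.

(II) \emph{A uniform inverse for $\mc D_0$.} Let $\Omega(t)=\exp\int_0^t\delta$. Then $\Omega=e^{14t/5}$ on $[-2L,0]$. It is comparable to $e^{-t}$ for $t\ge0$, and to $e^{-28L/5-(t+2L)}$ for $t\le-2L$. We measure $U=(f,g)$ by $\|U/\Omega\|_{H^1}$ and $F=\mc DU$ by $\|F/\Omega\|_{L^2}$, on $(-\infty,t_R]\times S^3$. For fixed parameters, Hardy's inequality shows that these are equivalent norms on $H^1(B)$ and $L^2(B)$.

Let $\mc X\subset H^1_\Pi$ consist of the elements whose component in $E$ vanishes at $t=-2L$. Let $\mc P$ be the space of holomorphic polynomials of degree at most $2$ in $e^tu$, normed by the coefficients. Fix a cutoff $\varrho(t)$, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. We claim that
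\[
\mc L:\mc X\oplus\mc P\to L^2(B),\qquad \mc L(V,P)=\mc D_0\big(V+(\varrho P,0)\big)
\]
is invertible, with $\|\mc L^{-1}\|\le C$.

On $E^\perp$, conjugation by $\Omega$ turns $\mc D_0$ into $\del_t-\mc A$, where $\mc A=\mc A_a-\delta$. We have
\[
\|V'-\mc AV\|^2=\|V'\|^2+\|\mc AV\|^2+(\mc A'V,V)-\langle\mc AV,V\rangle_{t=t_R}.
\]
The last term contributes a nonnegative amount if $\Pi V(t_R)=0$, and $\|\mc A'\|\le3\cdot10^{-3}$. By the spectral gap and ellipticity, the right hand side controls $\|V\|^2_{H^1}$. The adjoint problem satisfies the same estimate, block by block. This proves the claim on $E^\perp$.

On $E$ we must solve scalar equations $v'-kv=F$, $v(t_R)=0$, with $k\in\{0,1,2\}$. The solution and the corresponding coefficient of $P$ are
\begin{equation}\label{eq-coeff}
v(t)=-\int_t^{t_R}e^{k(t-t')}F(t')\,dt',\qquad v_0=-\int_{-2L}^{t_R}e^{-kt'}F(t')\,dt'.
\end{equation}
Thus $v-v_0e^{kt}=\int_{-2L}^te^{k(t-t')}F(t')\,dt'$. We use this formula for $t\le0$, and the one for $v$ for $t\ge0$. In both cases $e^{k(t-t')}\Omega(t')/\Omega(t)\le Ce^{-\frac45|t-t'|}$ on the range of integration. Also $|v_0|\le C\|F\|$ by the Cauchy-Schwarz inequality. Young's inequality completes the proof of the claim.

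Denote by $\ell(V,P)=\ell(P)$ the coefficient of $e^tu_2$ in $P$.

(III) \emph{Correction of $z_2$.} By \eqref{eq-normal}, for $t\le1$,
\begin{equation}\label{eq-error}
\mc E(P,0)=\ell(P)\,(0,2cre^{2t})+O(re^{3t})|P|.
\end{equation}
Let $g_0(t)$ solve $g_0'-2ag_0=-2ce^{2t}$, with $g_0=ce^{2t}/9$ on $[-2L,0]$. Then
\[
\mc D_0(0,rg_0)=\mc B(0,rg_0)=-(0,2cre^{2t}),
\]
and $|g_0|+|g_0'|\le C(e^{2t}+e^{-4L})$ for $t\le1$. So $(0,rg_0)$ cancels the main term of \eqref{eq-error}. It produces the new term
\begin{equation}\label{eq-new}
\chi_1\mc B(0,rg_0)=-2c\,\Gamma e^{-\lambda L}e^{2(t+L)}\eta(t+L)\,(0,\real u_1^9),
\end{equation}
which we cancel in turn.

For $\Psi=(\varphi(t)\,u_1^8\bar u_2,\ \psi(t)\,u_1^9)$, the equation $\mc D_0\Psi=0$ reads
\[
\varphi'=7\varphi-18\psi,\qquad \psi'=-2\varphi+(2a-9)\psi .
\]
Take the solution on $[-2L,\infty)$ with $\varphi=\psi=e^{-11t}$ for $t\ge t_0$. It does not depend on $L$, and $\Pi\Psi(t_R)=0$. The off-diagonal coefficients are negative, so $\varphi$ and $\psi$ stay positive as $t$ decreases. For $a=10$ the eigenvalues of the system are $\lambda$ and $\lambda'=9+2\sqrt{10}>15$. Hence
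\[
\Psi=e^{\lambda t}v_-+e^{\lambda't}v_+\qquad\text{for }t\le0,
\]
with $v_\pm$ in the corresponding eigenspaces. The $\lambda'$-eigenvectors have entries of opposite signs, so $v_-\ne0$.

The vector $(0,\real u_1^9)$ is a sum of three eigenvectors of $\mc A_{10}$, with eigenvalues $\lambda,\lambda',29$. The first is a nonzero multiple of $v_-$. Solve
\[
(\del_t-\mc A_{10})\Xi_0=2ce^{2t}\eta(t)\,(0,\real u_1^9)
\]
so that the first of these three components vanishes for $t\le-1$, and the other two vanish for $t\ge0$. Then $\Xi_0=O(e^{15t})$ for $t\le0$, and $\Xi_0=\kappa e^{\lambda t}v_-$ for $t\ge0$. Here $\kappa\ne0$, because $c\ne0$. Define
\[
\Xi=\begin{cases}\big(1-\varrho(t+2L)\big)\,\Gamma\big(e^{-\lambda L}\Xi_0(t+L)+\kappa e^{\lambda't}v_+\big)&\text{if }t\le0,\\ \Gamma\kappa\Psi&\text{if }t\ge-L.\end{cases}
\]
The two expressions agree on $[-L,0]$. Moreover, $\mc D_0\Xi$ cancels \eqref{eq-new}, up to an error $O(\Gamma e^{-15L})$ supported in $[-2L,-2L+1]$.

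(IV) \emph{Proof of (a) and (b).} Since $(0,r\varrho g_0)+\Xi\in\mc X$, the map
\[
I(V,P)=V+(\varrho P,0)+\ell(P)\big((0,r\varrho g_0)+\Xi\big)
\]
is an isomorphism $\mc X\oplus\mc P\to H^1_\Pi$. Write
\begin{equation}\label{eq-main}
\mc DI=\mc L+\mc R+\Gamma\kappa\,(\chi_2\mc B\Psi)\,\ell .
\end{equation}
After the cancellations of step (III), $\mc R$ consists of the following terms.
\begin{itemize}
\item The term $(\chi\mc B+\mc E)V$, of operator norm $O(\theta_0+e^{-L/3}+R)$.
\item The remainder in \eqref{eq-error}, the terms $(\chi_2\mc B+\mc E)(0,r\varrho g_0)$, and the terms due to $\varrho'$ on $[0,1]$ which are not part of $\mc L$. Their norm is $O(r)$, since $\frac{14}5<3$.
\item The term $\mc E\Xi$. It is $O(r\Gamma e^{(1+\lambda)t})$ for $t\le0$ and $O(r\Gamma e^{-10t})$ for $t\ge0$, so its norm is $O(r\Gamma)$.
\item The term $\chi_1\mc B\Xi$, of norm $O(\Gamma e^{(14/5-\lambda-1/3)L})$. The exponent is negative.
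\item The error on $[-2L,-2L+1]$, of norm $O(\Gamma e^{(28/5-15)L})$.
\end{itemize}
Thus $\|\mc R\|\le C(R+\theta_0)+o(1)$ as $L\to\infty$, for fixed $\Gamma$. In particular we can make $\mc L+\mc R$ uniformly invertible. Then \eqref{eq-main} becomes
\[
\mc DI=(\mc L+\mc R)(\id+W\ell),\qquad W=\Gamma\kappa(\mc L+\mc R)^{-1}\chi_2\mc B\Psi .
\]
The second factor is the identity on $\ker\ell$, and acts on the quotient as $\mathfrak d=1+\ell(W)$.

The first entry of $\chi_2\mc B\Psi$ is
\[
9\eta\psi\,\big(\theta\,|u_1|^{16}|u_2|^2u_2+\bar\theta\,u_1^{16}\bar u_2^3\big).
\]
Its component along $u_2$ is a positive constant times $\theta\eta\psi$. Since $\psi>0$, formula \eqref{eq-coeff} gives
\[
\mathfrak d=1+\Gamma\kappa'\theta\,\big(1+O(\|\mc R\|)\big),
\]
where $\kappa'\ne0$ is independent of all parameters. Choose $R,\theta_0$ so that the $O(\|\mc R\|)$ term has modulus at most $\frac12$ for large $L$. Choose $\Gamma=4/|\kappa'\theta_0|$, and then $L_0$ large. For $L\ge L_0$, on the circle $|\theta|=\theta_0$ we have $|\mathfrak d|\ge1$, and $\mathfrak d$ has winding number $1$.

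Define $w_s$ by $(\theta,L)=(\theta_0s,L_0)$ for $|s|\le1$, and by $(\theta,L)=(\theta_0s/|s|,L_0|s|)$ for $1\le|s|<\infty$. This gives (a), and (b) for $s\ne\infty$. For $w=1$, the first estimate of step (II) holds on all blocks, with $a=0$ and $\delta=-1$. Since $\|\mc E\|=O(R)$, (b) holds for $s=\infty$ too.

(V) \emph{Proof of (c).} Constants may now depend on $R,\theta_0,\Gamma$. The operators $(\mc DI)^{-1}$ are uniformly bounded for $1\le|s|<\infty$. Let $U_\infty$ solve $D_1U_\infty=0$ with $\Pi\tr U_\infty=h$. By interior estimates, $|U_\infty|\le C\|h\|$ near $x$.

Put $U_1=(1-\varrho(t-t_0))U_\infty$. Then $\mc DU_1$ is supported in $[t_0,t_0+1]$ and has norm at most $C\|h\|$. The solution for $w_s$ is $U_1-U_2$, where $U_2=I(\mc DI)^{-1}\mc DU_1$. On $\{t\ge0\}$ we have $\|U_2/\Omega\|_{H^1}\le C\|h\|$. Hence
\[
\|\Phi_sh-\Phi_\infty h\|=\|\tr U_2\|\le C\,\Omega(t_R)\|h\|\le Cr\|h\|,
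\]
and $r\to0$ as $s\to\infty$.
\end{proof}

We will use Porteous' formula, \cite[Chapter II, Section 4]{ACGH}, in its version for Fredholm maps, \cite{Ko}. Let $F$ be a norm continuous Fredholm map of complex Hilbert bundles over a compact manifold, with numerical index $k-l$, where $k,l\ge1$. If $\dim\ker F<k$ at every point, then
\begin{equation}\label{eq-porteous}
\det\big(c_{l+j-i}(-\ind F)\big)_{1\le i,j\le k}=0,
\end{equation}
where $\ind F$ is the index bundle.

\begin{theorem}\label{thm-unb}
Let $n=2$ and let $J$ be non integrable. For every metric $\omega$ and every $l\in\Z$ there is a smooth function $w>0$ such that
\[
h^{1,2}_{BC}(w\omega)=h^{0,1}_{\delbar}(w\omega)\ge l .
\]
\end{theorem}
\begin{proof}
(I) Consider one ball $B$ as in Proposition \ref{prop-bubble}. The operator $D_{w_s}:H^1(B)\to L^2(B)$ is onto. Indeed, its range is closed by (b). A form orthogonal to the range, extended by zero, lies in $\ker D_{w_s}^*$ on $M$. So it vanishes, by Proposition \ref{prop-first} and Lemma \ref{lem-ucp}.

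Therefore the kernels $\mc N_s\subset H^1(B)$ form a Hilbert bundle over $\C$. The map $\pi_s=\Pi\tr:\mc N_s\to\Pi\mc T$ trivializes it over $|s|\ge1$. We use this trivialization to extend the bundle to $S^2$, with fibre $\mc N_\infty$ at infinity. By (c), the map $\tr:\mc N\to\mc T$ is norm continuous on all of $S^2$.

Both components of $(D_{w_s},\Pi\tr):H^1(B)\to L^2(B)\oplus\Pi\mc T$ are onto. So each of them, restricted to the kernel of the other, defines the same index class over the unit disc relative to its boundary. By (b), the family $\pi$ has numerical index $0$, and $c_1(\ind\pi)$ generates $H^2(S^2,\Z)$.

We also note that $\tr-\Phi_\infty\pi_s$ is compact on $\mc N_s$. To see this, take $U\in\mc N_s$ and set $U_0=\pi_\infty^{-1}\pi_sU$. Let $\varphi$ be a cutoff which equals $1$ near $\del B$ and is supported where $w_s=1$. Then $\varphi(U-U_0)\in H^1_\Pi$, and its image under $D_1$ is $[D_1,\varphi](U-U_0)$. This depends compactly on $U$ by Rellich's lemma. Since $D_1$ is invertible on $H^1_\Pi$, so does $\tr(U-U_0)$.

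(II) We may assume that $l\ge1$ and $k=l+\mathrm{Td}\ge1$. Choose $N=kl$ disjoint balls $B_1,\dots,B_N$ as above, and let $M'$ be the complement of their interiors. For $\mathbf s\in(S^2)^N$, let $w_{\mathbf s}$ equal $w_{s_i}$ on $B_i$ and $1$ on $M'$. Define
\begin{gather*}
F_{\mathbf s}:H^1(M')\oplus\bigoplus_i\mc N_{i,s_i}\to L^2(M')\oplus\bigoplus_i\mc T_i,\\
F_{\mathbf s}\big(U,(U_i)\big)=\big(D_1U,\ (U|_{\del B_i}-\tr U_i)\big).
\end{gather*}
This family is norm continuous. Sections with matching traces glue in $H^1$, so $\ker F_{\mathbf s}=\ker D_{w_{\mathbf s}}$. The cokernels are also isomorphic, because the trace maps and the operators on the balls are onto. Thus $F_{\mathbf s}$ is Fredholm of index $k-l$.

By step (I), $F_{\mathbf s}$ differs by a compact operator from $F_{(\infty,\dots,\infty)}\circ\big(\id\oplus\bigoplus_i\pi_{i,\infty}^{-1}\pi_{i,s_i}\big)$. Hence
\[
c(-\ind F)=\prod_i(1+x_i)=e^y,\qquad y=\sum_ix_i,
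\]
where $x_i$ is a generator of the second cohomology of the $i$-th sphere. The left hand side of \eqref{eq-porteous} is therefore
\[
\det\Big(\frac1{(l+j-i)!}\Big)\,y^{N}=N!\prod_{i=0}^{k-1}\frac{i!}{(l+i)!}\ x_1\cdots x_N\ne0 .
\]
So $\dim\ker D_{w_{\mathbf s}}\ge k$ for some $\mathbf s$, and \eqref{eq-index} concludes the proof.
\end{proof}

\section{Bott-Chern harmonic forms on tori}\label{sec-torus}
We return to bidegree $(1,1)$, and show that in higher dimension no upper bound survives.

\begin{theorem}\label{thm-torus}
For every $n\ge3$ there is an almost complex structure on $T^{2n}$ for which $h^{1,1}_{BC}$ vanishes for generic metrics and is unbounded over all metrics.
\end{theorem}
\begin{proof}
It suffices to prove unboundedness for $n=3$. Indeed, harmonic forms stay harmonic on the product with a flat complex torus. Unboundedness forces non integrability, so Theorem \ref{thm-high} gives the generic vanishing.

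(I) Let $t,x,y_1,y_2,z_1,z_2$ be coordinates on $\R^6/2\pi\Z^6$, and let $\rho(t),s(t)$ be positive periodic functions. Define $J$ by the $(1,0)$-forms $dt+i\,dx$ and $dy_j+i\rho\,dz_j$. For $m>0$ consider the metric
\[
\omega_m=\frac{s}{4m^2\rho}\,dt\wedge dx+s\,(dy_1\wedge dz_1+dy_2\wedge dz_2).
\]
Given $k\in\Z^2$ with $|k|=m$, put $y=k_1y_1+k_2y_2$ and $z=k_1z_1+k_2z_2$. The form $\Theta=\rho\,dt\wedge dz+dy\wedge dx$ has bidegree $(1,1)$. Set $u=\cos t$ and $v=u'/\rho$. Then
\[
\alpha_k=d\big(e^{iy}(v\,dx+iu\,dz)\big)=e^{iy}\big(v'\,dt\wedge dx+iv\,\Theta-u\,dy\wedge dz\big)
\]
is a closed $(1,1)$-form. By translation invariance, it is harmonic if and only if it is orthogonal to
\[
2i\del\delbar(Fe^{iy})=e^{iy}\Big(F''dt\wedge dx+i\Big(F'+\frac{\rho'}{2\rho}F\Big)\Theta-\rho F\,dy\wedge dz\Big)
\]
for every periodic $F(t)$.

The forms $dt\wedge dx$, $\Theta$ and $dy\wedge dz$ are orthogonal. Up to a common constant, their squared norms times the volume density are $4s\rho$, $2s\rho$ and $s/(4\rho)$. So $\alpha_k$ is harmonic if and only if
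\[
(4s\rho v')''-2(su')'+s\rho'v+\tfrac14su=0 .
\]
This equation does not involve $k$ or $m$. In terms of $P=4s\rho v'-su$, it is equivalent to the system
\begin{equation}\label{eq-ode}
\tfrac14P-P''=s''\cos t,\qquad 4(\log\rho)'\sin t=5\cos t+P/s .
\end{equation}
Suppose that \eqref{eq-ode} holds. The circle $|k|^2=5^j$ contains $4(j+1)$ lattice points, and the forms $\alpha_k$ are linearly independent. Hence $h^{1,1}_{BC}(\omega_m)\ge4(j+1)$ for $m^2=5^j$.

(II) It remains to solve \eqref{eq-ode}. Let $s$ be smooth, positive, even and $\pi$-periodic. The first equation has a unique $2\pi$-periodic solution $P$, the convolution of $s''\cos t$ with $e^{-|t|/2}$. It is even, and $P(t+\pi)=-P(t)$. If $P(0)+5s(0)=0$, then $(5\cos t+P/s)/\sin t$ is smooth, odd and periodic. In that case the second equation defines a positive periodic function $\rho$.

Integrating by parts, we find
\[
P(0)+5s(0)=4s(0)+\int_\R s(t)\,e^{-|t|/2}\big(\sin|t|-\tfrac34\cos t\big)\,dt .
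\]
This linear functional of $s$ equals $5$ for $s=1$. Now let $s$ be the sum of a small constant and of bumps of unit mass, concentrated near the points of $\pi\Z$ but vanishing at them. Then the functional is close to $-\frac34\sum_{j\in\Z}(-1)^je^{-|j|\pi/2}<0$. So it vanishes on a convex combination of these two functions.
\end{proof}

Finally, we obtain the complete list of the Bott-Chern numbers which are almost complex invariants.

\begin{corollary}\label{cor-class}
Let $(p,q)$ be inner, with $(n,p,q)\ne(2,1,1)$. On a compact almost complex $2n$-manifold, $h^{p,q}_{BC}$ is independent of the metric if and only if $J$ is integrable or $h^{p,q}_{BC}=0$ for all metrics. There is an almost complex structure on $T^{2n}$ for which all these numbers depend on the metric.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems \ref{thm-high}, \ref{thm-four} and \ref{thm-unb}.

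For the second, take the $(1,0)$-forms $\phi^j=dt_j+i\,dx_j$, for $1\le j\le n-1$, and $dy+i\rho(t_1)\,dz$, with $\rho>0$ nonconstant. This structure is non integrable. For the metric $dy\wedge dz+\sum dt_j\wedge dx_j$, the form
\[
dy\wedge dz\wedge\phi^1\wedge\dots\wedge\phi^{p-1}\wedge\bar\phi^1\wedge\dots\wedge\bar\phi^{q-1}
\]
is closed and has closed Hodge dual. Hence $h^{p,q}_{BC}\ne0$ for this metric, and the first assertion applies.
\end{proof}

\end{document}
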